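# Inertial manifolds and global averaging for reaction-diffusion and Navier–Stokes equations in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct inertial manifolds for dissipative parabolic systems on $\mathbb R^N$ with spatially localized forcing, although the spectrum of the linear part has no gap. The manifold is a positively invariant Lipschitz graph over the Fourier modes $|\xi|\le k$. It contains the attractor, it tracks every solution at a rate larger than $k^2$, and on it the system reduces to an ordinary differential equation for band-limited functions. The result covers reaction-diffusion systems in every dimension and the damped Navier–Stokes equations in the plane, without smallness assumptions. An example shows that the base cannot in general be finite-dimensional. For rapidly oscillating coefficients the construction is uniform in the frequency, and the graphs converge to that of the averaged equation.

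## 1. Introduction

Our subject is the long-time behaviour of the systems

$$
u_t=\sum_{i,j=1}^N a_{ij}(\omega t)\partial_i\partial_ju-a_0(\omega t)u+\Pi\big[-(Bu\cdot\nabla)u+f(\omega t,x,u)+g(\omega t,x)\big],\qquad x\in\mathbb R^N.\tag{1.1}
$$

Here $u\in\mathbb R^m$, $B$ is a real $N\times m$ matrix, and $\Pi$ is the identity or, if $m=N\ge2$, the Leray projector. The dependence on time is almost periodic. Replacing $a_{ij},a_0,f,g$ by their mean values gives the averaged equation, to which we assign the value $\omega=\infty$. For $B=0$ and $\Pi=I$, (1.1) is a reaction-diffusion system. Another special case is the damped Navier–Stokes system

$$
u_t+(u\cdot\nabla)u+\nabla\pi=\nu\Delta u-\alpha u+g(x),\qquad \operatorname{div}u=0,\qquad x\in\mathbb R^2.\tag{1.2}
$$

Following Hale and Verduyn Lunel [10] and Ilyin [11], Antoci and Prizzi [3] proved that dissipative scalar reaction-diffusion equations of the form (1.1) have compact attractors, which are upper-semicontinuous as $\omega\to+\infty$. This compares the attractors as sets. One would also like to know whether the motion is governed by an ordinary differential equation, and whether that equation can be averaged.

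In bounded domains such a reduction is provided by the inertial manifolds of Foias, Sell and Temam [7], which require large gaps in the spectrum; see the survey [23]. Mallet-Paret and Sell [17] weakened this requirement for scalar equations in rectangles and in the three-dimensional cube, and there are obstructions in higher dimension [18]. For abstract equations with bounded gaps, Eden, Kalantarov and Zelik [4] found distinct trajectories on an attractor that approach each other faster than any exponential. For the Navier–Stokes equations, Ingimarson, Kukavica and Xu [13] have recently obtained an inertial manifold on the sphere, where the gaps have exactly the critical size. Without information on gaps, the available comparison between the $H^1$ and $L^2$ distances on an attractor loses a logarithmic factor [15, 20]. Kuehn and Sulzbach [14] create a gap by modifying the operator, and obtain an approximate reduction.

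On $\mathbb R^N$ the spectrum is a half-line. Wayne [22] and Gallay and Wayne [8] recover gaps through self-similar variables, but their manifolds describe small decaying solutions of unforced equations. We know of no previous construction for forced equations with large data.

We show that no gap is needed. Let $P$ be the Fourier projector onto $|\xi|\le k$. For every large $k$, and then for every large $\omega$, we construct a Lipschitz graph over an open subset of the range of $P$. It is positively invariant under (1.1) itself and contains all bounded full solutions. Every solution approaches a solution on the graph at the rate $e^{-(k^2+\bar a_0)t}$ (Theorem 5.3). This applies to (1.2) for all $\nu,\alpha>0$ and all sufficiently localized forces. On the attractor of (1.2), therefore, the $H^1$ and $L^2$ distances are equivalent and the flow is Lipschitz backward in time (Corollary 5.4). The graphs converge as $\omega\to+\infty$ (Theorem 6.2).

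Unlike classical inertial manifolds, ours are infinite-dimensional. This cannot be avoided, even for the equations of [3] (Proposition 5.5).

The mechanism is that waves with frequency close to the sphere $|\xi|=k$ are spread over a large region, and so interact weakly with a localized coefficient. We use this fact in the form of the weighted estimates of Kato [9] and Agmon [1]. We insert them into the Lyapunov–Perron method with $L^2$ norms in time, due to Miklavčič [19]; see also [2, 23].

Two difficulties remain. First, the transport term stays of order one as $k\to\infty$. We reduce it to a family of Cauchy–Riemann operators in the variables (position along a line, time). These are uniformly invertible because the drift is real. Directional decompositions were used for magnetic Schrödinger operators by Erdoğan, Goldberg and Schlag [5], and the exponential substitution in Lemma 3.4 is the classical similarity principle [21]. Some hypothesis on the drift is needed, since a merely bounded one can cause doubly exponential decay [16].

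Second, finite-energy solutions need not decay in space at any prescribed rate. Their tails do decay in time, and we handle them by a second fixed point argument.

Section 2 contains the hypotheses and the a-priori estimates, and Section 3 the linear theory. In Section 4 we truncate the nonlinearity. The manifolds are constructed in Section 5 and averaged in Section 6.

## 2. Preliminaries

We write $\|\cdot\|$ for $L^2$ norms and put $H:=\Pi H^1(\mathbb R^N,\mathbb R^m)$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, let

$$
\rho=\langle x\rangle^{-3/4},\qquad \sigma=\rho^2,\qquad \sigma_*=\langle x\rangle^{-7/4}.
$$

We abbreviate (1.1) as $u_t+A_\omega(t)u=\Pi F(t,u)$. A *solution* is a continuous curve in $H$ which, after the initial instant, is locally bounded in $L^\infty$ and satisfies the variation of constants formula. It is *full* if it is defined on $\mathbb R$. Our hypotheses are the following.

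**(H1)** The functions $a_{ij}=a_{ji}$ and $a_0$ are almost periodic, and for positive constants $\nu_0,\nu_1,\lambda_0$,

$$
\nu_0|\xi|^2\le\sum a_{ij}\xi_i\xi_j\le\nu_1|\xi|^2,\qquad a_0\ge\lambda_0.\tag{2.1}
$$

The functions $a_{ij}-\delta_{ij}$ and $a_0-\bar a_0$ have bounded primitives.

**(H2)** The functions $f(\tau,x,u)$ and $g(\tau,x)$ are measurable, and almost periodic in $\tau$ for fixed $x,u$. Moreover $f(\tau,x,0)=0$, $|g|\le C\langle x\rangle^{-N-2}$, and

$$
|f(\tau,x,u)-f(\tau,x,v)|\le C_R\big(\langle x\rangle^{-2}+|u|+|v|\big)|u-v|\qquad\text{for }|u|,|v|\le R .
$$

**(H3)** There are constants $M_0$, $L(\varepsilon)$ and $T(R,\varepsilon)$, independent of $\omega\in[1,\infty]$ and $t_0$, with the following property. Every solution with $\|u(t_0)\|_{H^1}\le R$ satisfies

$$
\|u(t)\|+\|u(t)\|_{L^\infty}\le M_0,\qquad \|u(t)\|_{L^2(|x|>L(\varepsilon))}\le\varepsilon
$$

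for all $t\ge t_0+T(R,\varepsilon)$ in its interval of definition.

For $\Pi=I$, the normalization $\bar a_{ij}=\delta_{ij}$ is achieved by a linear change of variables. Periodic coefficients always have the required bounded primitives. We verify (H3) in the two main cases.

*Reaction-diffusion systems.* Let $B=0$, $\Pi=I$, and

$$
f(\tau,x,u)\cdot u-a_0(\tau)|u|^2\le-\lambda_0|u|^2+C\langle x\rangle^{-N-2}|u|.
$$

By Kato's inequality, $|u|$ is a subsolution of a linear equation. Hence

$$
|u(t)|\le e^{-\lambda_0(t-t_0)}\mathcal G_{t,t_0}*|u(t_0)|+C\langle x\rangle^{-N-2},
$$

where $\mathcal G_{t,t_0}$ is a Gaussian probability density with covariance comparable to $t-t_0$. This gives (H3). The equations of [3] are included, once $f_u(\tau,0)$ is absorbed into $a_0$, provided that $g$ decays as in (H2), $f_u$ is Lipschitz at $u=0$, and the primitives in (H1) are bounded.

*The system (1.2).* Rescale so that $\nu=1$, and let $|g|\le C\langle x\rangle^{-4}$. For $\alpha>0$ and $g\in L^2$, the semigroup has a compact global attractor in the space of solenoidal $L^2$ fields [12]. This gives both $L^2$ bounds in (H3). The $L^\infty$ bound follows from the usual two-dimensional smoothing estimate from $L^2$ to $H^2$.

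Call measurable coefficients $a_{ij}(t),a_0(t)$ *admissible* if they satisfy (2.1). Let $A(t)$ be the corresponding operator and $U(t,s)$ its linear process. With $\gamma=\lambda_0/2$, the Fourier transform gives

$$
\|U(t,s)\|_{H^1\to H^1}\le e^{-\lambda_0(t-s)},\qquad \|U(t,s)\|_{L^2\to H^1}\le C(t-s)^{-1/2}e^{-\gamma(t-s)}.\tag{2.2}
$$

**Lemma 2.1.** *Let $u\in C([t-1,t],H)$ be a mild solution of $u_t+Au=\Pi h$, with $|h|\le\Lambda(|u|+|\nabla u|+\langle x\rangle^{-N-2})$. Then*

$$
\|u(t)\|_{H^1}+\|u(t)\|_{C^{1,1/4}}\le C_\Lambda(1+\|u(t-1)\|).
$$

*Proof.* The singular Gronwall inequality [6] bounds $u$ in $H^1$ on $[t-\frac12,t]$. A bound for $u$ in $W^{1,p}$, $2\le p<\infty$, bounds $\Pi h$ in $L^p$. The heat kernel estimates then bound $u$ in $W^{1,q}$ on a shorter interval, provided $0\le1/p-1/q\le1/(2N)$. Finitely many steps reach $p=4N$. Finally, $\|U(t,s)\|_{L^{4N}\to C^{1,1/4}}\le C(t-s)^{-3/4}$. ∎

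Put $\|v\|_*:=\operatorname{ess\,sup}\,(|v|+|\nabla v|)/\sigma_*$.

**Lemma 2.2.** *For admissible coefficients,*

$$
\|U(t,s)\Pi h\|_*\le C(t-s)^{-3/4}e^{-\gamma(t-s)}\|h/\sigma_*\|_{L^{2N}}.
$$

*If $h\in L^2$ is supported in $|x|\le L$, with $L\ge1$, the same pointwise bound holds for $|x|\ge2L$ with $C_L\|h\|$ in place of the last norm.*

*Proof.* Take $s=0$ and $N_*=\max(N,2)$. The kernel $\mathcal K$ of $U(t,0)\Pi$ satisfies the Gaussian or Oseen bounds

$$
|\nabla^l\mathcal K(x)|\le Ce^{-\lambda_0t}\,t^{-(N+l)/2}\langle x/\sqrt t\rangle^{-N_*-l},\qquad l=0,1.
$$

Let $q'$ be conjugate to $2N$. Both $\|\nabla^l\mathcal K\|_{L^{q'}}$ and $\sup_{|x|\ge1}|x|^{N_*}|\nabla^l\mathcal K|$ are at most $Ct^{-3/4}e^{-\gamma t}$. In the convolution with $h(y)$, apply Hölder's inequality on the set $\langle y\rangle\ge\langle x\rangle/4$. On its complement we have $|x-y|\ge|x|/2\ge1$, and we use $\|\sigma_*\|_{L^{q'}(|y|\le|x|)}\le C|x|^{N_*-7/4}$. The last assertion follows from the pointwise bound on the kernel. ∎

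**Proposition 2.3.** *There is $M_1\ge1$, and for each $R$ there is $T(R)$, with the following property. Let $u$ be a solution with $\|u(t_0)\|_{H^1}\le R$. For $t\ge t_1:=t_0+T(R)$ we have $u=v+y$, where $v(t)=\int_{t_1}^tU(t,s)\Pi h(s)\,ds$,*

$$
\|y(t)\|_{H^1}\le M_1e^{-\gamma(t-t_1)/2},
$$

*and $\|u\|_{C^{1,1/4}}$, $\|v\|_{H^1}$, $\|v\|_*$, $\|h\|$, $\|h/\sigma_*\|_{L^{2N}}$ are all at most $M_1$.*

*Proof.* By (H3) and Lemma 2.1, $u$ is eventually bounded in $H^1\cap C^{1,1/4}$. Write $F(t,u)=V(t,x)(u,\nabla u)+g$, where $V$ is a matrix with $|V|\le C(\langle x\rangle^{-2}+|u|)$. By the tail estimate in (H3) and interpolation, $V':=1_{|x|>L_0}V$ is eventually as small as we wish in $L^\infty\cap L^{2N}$, if $L_0$ is large. The function $h_0:=(V-V')(u,\nabla u)+g$ is bounded by $C\langle x\rangle^{-N-2}$.

Solve $v_t+A_\omega v=\Pi h$ with $h=V'(v,\nabla v)+h_0$ and $v(t_1)=0$. By (2.2) and Lemma 2.2, the Neumann series converges in the norm $\sup_t(\|v\|_{H^1}+\|v\|_*)$. The remainder solves $y_t+A_\omega y=\Pi V'(y,\nabla y)$, and its decay follows from (2.2) and the smallness of $V'$. ∎

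## 3. Estimates for the linear problem

Let $P$ be the Fourier projector onto $|\xi|\le k$, let $Q=I-P$, and put $\lambda=k^2+\bar a_0$. If $a_\omega(t,\xi)$ is the symbol of $A_\omega(t)$, define the multiplier

$$
\Gamma_\omega(t,s)=\exp\Big(-\int_s^t(a_\omega(t',\xi)-\lambda)\,dt'\Big)\,\big(1_{t>s}\,Q-1_{t\le s}\,P\big)\,\Pi
$$

and the operator $G_\omega h(t)=\int_{\mathbb R}\Gamma_\omega(t,s)h(s)\,ds$. Thus $z=G_\omega h$ solves $z_t+(A_\omega-\lambda)z=\Pi h$. We use four Banach spaces of functions on $\mathbb R\times\mathbb R^N$, with norms

$$
\|z\|_X^2=k^2\|\rho z\|^2+\|\rho\nabla z\|^2,\qquad \|z\|_Z=\|z\|_X+\|z\|_{L^\infty(\mathbb R,H^1)},
$$

$$
\|h\|_Y=\|h/\rho\|,\qquad \|h\|_W=\sum_{n\in\mathbb Z}\|h\|_{L^\infty(n,n+1;L^2)}.
$$

By (H1), $\Theta(t,\xi):=\int_0^t(a_\omega-|\xi|^2-\bar a_0)\,dt'$ is a quadratic polynomial in $\xi$ with coefficients $O(1/\omega)$. Use this for $|\xi|\le Ck$, and use (2.1) for larger $\xi$. For large $k$ and $\omega\ge Ck^3$, which we assume from now on, we obtain

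$$
|\Gamma_\omega(t,s)(\xi)|\le2\exp\big(-c\,\big||\xi|^2-k^2\big|\,|t-s|\big).\tag{3.1}
$$

All estimates below are uniform under time translations of the coefficients.

**Lemma 3.1.** *With constants depending on $k$ but not on $\omega$,*

$$
\sup_t\|G_\omega h(t)\|_{H^1}\le C\|h\|_Y,\qquad\|\Gamma_\omega(\cdot,s)q\|_X\le C\|q\|,\qquad\|G_\omega h\|_Z\le C\|h\|_W .
$$

*Proof.* Suppose $|\mathfrak m(s,\xi)|\le\langle\xi\rangle e^{-c||\xi|^2-k^2||s|}$. We claim that $h\mapsto\int\mathfrak m(s,\xi)\hat h(s,\xi)\,ds$ is bounded from $Y$ to $L^2$. Outside the annulus $k/2\le|\xi|\le2k$, this follows from the Cauchy–Schwarz inequality in $s$. On a sphere $|\xi|=r$ in the annulus, the trace theorem for $H^{3/4}$ bounds the $L^2$ norm of the integral by

$$
C\int e^{-c|r^2-k^2||s|}\,\|h(s)/\rho\|\,ds .
$$

The Laplace transform is bounded on $L^2(0,\infty)$, so the $L^2(dr)$ norm of this expression is at most $C\|h\|_Y$.

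The claim gives the first estimate, and its adjoint gives the second. The third follows from the second and from $\|\Gamma_\omega(t,s)\|_{L^2\to H^1}\le C(1+|t-s|^{-1/2})$. ∎

We now need constants independent of $k$. Put $R=k^{1/4}$ and $\chi_j(\xi)=\chi(\xi/R-j)$ for $j\in\mathbb Z^N$, where $\chi\in C_c^\infty$ is real and $\sum\chi_j^2=1$. Let $\tilde\chi_j$ be similar cutoffs equal to $1$ on $\operatorname{supp}\chi_j$. We identify symbols with their multipliers.

**Lemma 3.2.** *Let $E_j$ be the operator whose kernel is that of $\chi_j$ multiplied by a function $a(x,y)$ with $|a(x,y)|\le|x-y|$. Then $\sum_j\|E_j\phi\|^2\le CR^{-2}\|\phi\|^2$.*

*Proof.* We have $E_j\phi(x)=\int e^{ij\cdot z}\psi_x(z)\,dz$, where $\psi_x(z)=\check\chi(z)\,a(x,x-z/R)\,\phi(x-z/R)$. Periodization and Parseval's identity give

$$
\sum_j|E_j\phi(x)|^2\le C\int\langle z\rangle^{N+1}|\psi_x(z)|^2dz .
$$

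Integrate in $x$. ∎

Let $\mu\ne0$ be the variable dual to $t$. The operator $(k,\nabla)G_\infty$ has the symbol

$$
T=\frac{(k,i\xi)\otimes\Pi(\xi)}{i\mu+|\xi|^2-k^2}.
$$

If $\big||\xi|-k\big|\ge R$ on $\operatorname{supp}\tilde\chi_j$, put $T_j=0$. Otherwise choose a unit vector $e=e_j$ with $|\xi-ke|\le CR$ on that support. Write $\xi=\xi_1e+\xi'$ and $x=ye+x'$ with $\xi',x'\perp e$, and put

$$
T_j=\frac{(1,ie)\otimes\Pi(e)}{2(\xi_1-\kappa_0)},\qquad\kappa_0=k-\frac{i\mu}{2k}.
$$

Set $\mathcal T=\rho T\rho$ and $\mathcal T_j=\rho T_j\rho$.

**Lemma 3.3.** *There are $C_0$ and $\epsilon_k\to0$ such that, for large $k$ and all $\mu\ne0$,*

$$
\|\mathcal T\|\le C_0,\qquad\sum_j\|\chi_j\mathcal T\phi-\mathcal T_j\chi_j\phi\|^2\le\epsilon_k^2\|\phi\|^2 .
$$

*Proof.* For nonreal $\kappa$, the multiplier $(\xi_1-\kappa)^{-1}$ is convolution in $y$ with $\pm ie^{i\kappa y}1_{\pm y>0}$, the sign being that of $\operatorname{Im}\kappa$. Between two weights $\langle y\rangle^{-3/4}$ its Hilbert–Schmidt norm is at most

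$$
J:=\int_{\mathbb R}\langle y\rangle^{-3/2}dy .
$$

Since $\rho\le\langle y\rangle^{-3/4}$, we get $\|\mathcal T_j\|\le C$. Next we claim that

$$
\sup_{j,\mu}\|\rho(T-T_j)\tilde\chi_j\rho\|\to0\qquad(k\to\infty).\tag{3.2}
$$

If $T_j=0$ or $|\mu|\ge kR$, both symbols are $O(1/R)$ on $\operatorname{supp}\tilde\chi_j$.

In the remaining case, fix $\xi'$ with $|\xi'|\le CR$, and let $\kappa^2=k^2-|\xi'|^2-i\mu$ with $\operatorname{Re}\kappa>0$. Then $|\kappa-\kappa_0|\le CR^2/k$, and the imaginary parts of $\kappa$ and $\kappa_0$ have the same sign. We have

$$
(T-T_j)\tilde\chi_j=\frac{q}{\xi_1-\kappa}+\Big(\frac1{\xi_1-\kappa}-\frac1{\xi_1-\kappa_0}\Big)\frac{(1,ie)\otimes\Pi(e)}2\,\tilde\chi_j,
$$

where

$$
q=\tilde\chi_j\Big[\frac{(k,i\xi)\otimes\Pi(\xi)}{\xi_1+\kappa}-\frac{(1,ie)\otimes\Pi(e)}2\Big],\qquad|q|+|\partial_{\xi_1}q|\le CR/k .
$$

A multiplier acts on $L^2(\langle y\rangle^{\pm3/2}dy)$ with norm controlled by its $C^1$ norm, by interpolation between the weights $1$ and $\langle y\rangle^{\pm2}$. So the first term contributes $O(R/k)$. The second contributes at most

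$$
C\Big(\iint\langle y\rangle^{-3/2}\langle y'\rangle^{-3/2}\min\big(1,R^2|y-y'|/k\big)^2dy\,dy'\Big)^{1/2},
$$

which tends to zero. Plancherel's theorem in $x'$ proves (3.2).

Since $|\rho(x)/\rho(y)-1|\le|x-y|$, Lemma 3.2 applies to $E_j=\rho\chi_j\rho^{-1}-\chi_j$ and to $E_j'=\rho^{-1}\chi_j\rho-\chi_j$. Moreover,

$$
\chi_j\mathcal T-\mathcal T_j\chi_j=-E_j\mathcal T+\mathcal T_jE_j'+\rho(T-T_j)\tilde\chi_j\rho\,(\chi_j+E_j').
$$

Summing squares gives first $\|\mathcal T\|\le C+CR^{-1}\|\mathcal T\|$. The norm is finite for $\mu\ne0$, so it is uniformly bounded. The same identity then gives the second assertion. ∎

By Plancherel's theorem in $t$,

$$
\|G_\infty h\|_X\le C_0\|h\|_Y .\tag{3.3}
$$

Indeed, this is immediate when the time spectrum of $h$ stays away from $0$. It extends to all of $Y$ by density and the first estimate of Lemma 3.1.

The next lemma is where we use that the drift is real. Let $\mathcal C=(\partial_y+i\partial_t)^{-1}$ be convolution on $\mathbb R^2$ with $1/(2\pi(y+it))$.

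**Lemma 3.4.** *Let $c(t,y)$ be real and measurable with $|c|\le\Lambda$, and let $\varrho(y)$ be smooth with $0<\varrho\le\langle y\rangle^{-3/4}$. Then*

$$
\|\phi\|\le(1+\Lambda Je^{\Lambda J})\,\|\phi-c\varrho\,\mathcal C\varrho\phi\|,\qquad\phi\in L^2(\mathbb R^2).
$$

*Proof.* As above, $\|\varrho\,\mathcal C\varrho\|\le J$. By density and bounded pointwise approximation, we may assume $\phi,c\in C_c^\infty$. Put

$$
z=\mathcal C\varrho\phi,\qquad h=\phi-c\varrho z,\qquad\psi=\mathcal C(c\varrho^2).
$$

Then $(\partial_y+i\partial_t)(e^{-\psi}z)=e^{-\psi}\varrho h$, and $e^{-\psi}z$ vanishes at infinity. Liouville's theorem gives $z=e^\psi\,\mathcal C(e^{-\psi}\varrho h)$.

Since $c$ is real, $\operatorname{Re}\psi$ is the convolution of $c\varrho^2$ with $y/(2\pi(y^2+t^2))$. For each $y\neq0$, this kernel has $L^1(dt)$ norm $1/2$. Hence $|\operatorname{Re}\psi|\le\Lambda J/2$, and so $\|\varrho z\|\le Je^{\Lambda J}\|h\|$. Finally, $\phi=h+c\varrho z$. ∎

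**Proposition 3.5.** *Let $b=\sigma\beta$, where $\beta(t,x)\in\mathbb R^N$ is measurable, $|\beta|\le\Lambda$ and $|\nabla_x\beta|\le\Lambda'$. For $k\ge k(\Lambda,\Lambda')$,*

$$
\|z\|_X\le C_*\,\|z+G_\infty(b\cdot\nabla z)\|_X,\qquad z\in X .
$$

*The constant $C_*=C_*(\Lambda)$ depends neither on $\Lambda'$ nor on $k$.*

*Proof.* Let $K\phi=\beta\cdot\rho\nabla G_\infty(\rho\phi)$. Let $K_j$ be obtained from $K$ by replacing $\mathcal T$ with $\mathcal T_j$. Lemma 3.3, together with Lemma 3.2 applied to $[\chi_j,\beta]$, gives

$$
\sum_j\|\chi_jK\phi-K_j\chi_j\phi\|^2\le C(\Lambda\epsilon_k+\Lambda'/R)^2\|\phi\|^2 .
$$

Suppose $K_j\ne0$. Conjugate by $e^{iky}$ and use $2kt$ as the time variable. Then $\xi_1-\kappa_0$ becomes $-i(\partial_y+i\partial_t)$, and $K_j$ becomes

$$
-\tfrac12(\beta\cdot e)\,\rho\,\mathcal C\rho\,\Pi(e),
$$

in which $x'$ is only a parameter. On the kernel of the orthogonal projector $\Pi(e)$, the operator $I+K_j$ is the identity. On its range, Lemma 3.4 applies to each component. Thus $\|\chi_j\phi\|\le C(\Lambda)\|(I+K_j)\chi_j\phi\|$ for all $j$. Summing squares and taking $k$ large, we get

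$$
\|\phi\|\le2C(\Lambda)\|(I+K)\phi\| .
$$

Now let $w=z+G_\infty(b\cdot\nabla z)$ and $\phi=\beta\cdot\rho\nabla z$. Then $(I+K)\phi=\beta\cdot\rho\nabla w$ and $z=w-G_\infty(\rho\phi)$. The result follows from (3.3). ∎

**Lemma 3.6.** $\|G_\omega-G_\infty\|_{Y\to X}\le C\omega^{-1/3}$.

*Proof.* Let $\psi,\tilde\psi$ be smooth frequency cutoffs at the scale $\omega^{1/3}$, with $\psi=1$ for $|\xi|\le\omega^{1/3}$ and $\tilde\psi=1$ on $\operatorname{supp}\psi$. With $E(t)=\exp(\tilde\psi\,\Theta(t,\cdot))$ we have

$$
\psi G_\omega=E^{-1}\psi G_\infty E .
$$

The symbols $E^{\pm1}-1$ are $O(\omega^{-1/3})$ in $C^1$, and hence as operators on $X$ and on $Y$. This settles the low frequencies, by (3.3). By (3.1) and Young's inequality, $(1-\psi)(k,\nabla)G_\omega$ and $(1-\psi)(k,\nabla)G_\infty$ have norm $O(\omega^{-1/3})$ on unweighted $L^2$. ∎

## 4. Truncation of the nonlinear term

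Put $M=8M_1$ and $C_*=C_*(|B|M)$. Fix $\varepsilon\in(0,1)$ with

$$
2C_0C_*(|B|+1)\varepsilon\le\tfrac14,\tag{4.1}
$$

and then $L\ge1$ with $2ML^{-1/4}\le\varepsilon$.

Let $Su$ be the average of $u$ against a nonnegative mollifier of radius $1/L$, multiplied by a smooth cutoff equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge L+1$. Considering $|x|\le L$ and $|x|>L$ separately, we find

$$
|u|+|\nabla u|\le2M_1\sigma_*\ \text{ on the unit ball about }x\quad\Longrightarrow\quad|Su|\le M\sigma,\quad|u-Su|\le\varepsilon\sigma\ \text{ at }x.\tag{4.2}
$$

Let $[\,\cdot\,]_a$ be the nearest point projection onto the Euclidean ball of radius $a$. It is $1$-Lipschitz both in its argument and in $a$. Put $n(u)=\|u\|_{H^1(|x|<L+2)}$. Choose a smooth compactly supported $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,M_1+1]$, with $|n\vartheta'(n)|\le\varepsilon'$. A logarithmic cutoff achieves this for any $\varepsilon'>0$. For $0\le r\le1$ let $\sigma_r=\max(\sigma,r)$, and define

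$$
b(u)=\vartheta(n(u))\,B[Su]_{M\sigma},
$$

$$
F^r(t,u)=-b(u)\cdot\nabla u-B[u-Su]_{\varepsilon\sigma_r}\cdot[\nabla u]_{M\sigma_r}+f(\omega t,x,[u]_{M\sigma_r})+g(\omega t,x).
$$

**Lemma 4.1.** *For sufficiently small $\varepsilon'$ the following holds. Let $u,v$ and their gradients belong to $L^2(\rho^2dx)$, and put $w=u-v$. Then*

$$
F^0(t,u)-F^0(t,v)=-\sigma\beta\cdot\nabla w+\mathcal E,
$$

*where $\beta$ is real, $|\beta|\le|B|M$, $|\nabla\beta|\le C$, and*

$$
\|\mathcal E/\rho\|\le(|B|+1)\varepsilon\|\rho\nabla w\|+C\|\rho w\| .
$$

*Proof.* Put $u_a=v+aw$ and $\sigma\beta=\int_0^1b(u_a)\,da$. When $\vartheta(n(u_a))\ne0$, the function $Su_a$ is bounded in $C^1$. This gives the bounds on $\beta$.

The first term of $F^0$ leaves the remainder $-\int_0^1\partial_ab(u_a)\cdot\nabla u_a\,da$. It is supported in $|x|\le L+1$, and its $L^2$ norm is at most

$$
C\sup_n|n\vartheta'(n)|\;n(w)+C\sup_n\big(n\vartheta(n)\big)\,\|Sw\|_{L^\infty}.
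$$

For small $\varepsilon'$, its contribution to $\|\mathcal E/\rho\|$ is therefore at most $\varepsilon\|\rho\nabla w\|+C\|\rho w\|$. The differences of the other terms are bounded pointwise by $|B|\varepsilon\sigma|\nabla w|+C\sigma(|w|+|Sw|)$. ∎

The map $F^0$ agrees with $F$ only on localized functions. We shall let the level $r$ depend on the size of the tail of $u$.

For $|x|>L+1$ we have $|F^0|\le C\langle x\rangle^{-3}$. Hence there is $c_1$ such that

$$
\|h\|_{L^2(|x|\le L+1)}+\|h/\sigma_*\|_{L^{2N}(|x|>L+1)}\le c_1\tag{4.3}
$$

holds for every $h=F^0(t,u)$, and also for the functions $h$ of Proposition 2.3.

Let $\mathcal R\subset H$ be the set of all integrals $\int_s^tU(t,s')\Pi h(s')\,ds'$, where $s\le t$, the coefficients are admissible, and $h\in L^\infty(s,t;L^2)$ satisfies (4.3) at each time. This set contains $0$ and depends neither on $t$ nor on $\omega$. Since $\sigma_*/\sigma\to0$ at infinity, Lemma 2.2 provides $L_1>L+1$ such that

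$$
|v|+|\nabla v|\le\varepsilon\sigma/2\quad\text{on }|x|\ge L_1,\qquad v\in\mathcal R.\tag{4.4}
$$

Put $d(u)=\operatorname{dist}_{H^1}(u,\mathcal R)$ and $\theta=1/(4N+2)$. Let $\delta>0$ be so small that $\{\sigma<\delta^\theta\}\subset\{|x|>L_1\}$. Let $\varphi(d)$ equal $d^\theta$ on $[0,\delta]$, decrease linearly to $0$ on $[\delta,2\delta]$, and vanish afterwards. Define

$$
\tilde F(t,u)=F^{\varphi(d(u))}(t,u),\qquad\Xi=\tilde F-F^0,\qquad\ell(u)=d(u)^\theta\,1_{d(u)<2\delta}.
$$

The constants $C$ and $C_1$ below do not depend on $\delta$.

**Lemma 4.2.** *For $u,v\in H$,*

$$
\|\Xi(t,u)\|\le C\delta^\theta d(u)\,1_{d(u)<2\delta},\qquad\|\Xi(t,u)-\Xi(t,v)\|\le C\big(\ell(u)+\ell(v)\big)\|u-v\|_{H^1}.
$$

*Proof.* For $r\le\delta^\theta$, the function $D^r:=F^r-F^0$ is supported in $\{\sigma<r\}$, where $Su=0$. There it is $Cr$-Lipschitz as a function of $(u,\nabla u)$. By (4.4) it vanishes for $u\in\mathcal R$. This gives the first estimate.

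Next, $|\partial_rD^r(u)|\le Cr$, and this derivative vanishes unless $\sigma<r$ and $|u|+|\nabla u|\ge\varepsilon r$. At such points, (4.4) gives $\varepsilon r/2\le|u-v_0|+|\nabla(u-v_0)|$ for every $v_0\in\mathcal R$. Therefore

$$
\|D^r(u)-D^{r'}(u)\|\le C\,d(u)\,|r-r'| .
$$

If $d(u)\le d(v)$, it follows that

$$
\|\Xi(t,u)-\Xi(t,v)\|\le C\,d(u)\,|\varphi(d(u))-\varphi(d(v))|+C\varphi(d(v))\|u-v\|_{H^1}.
$$

We conclude by using $|\varphi'(d)|\le2d^{\theta-1}1_{d<2\delta}$. ∎

In particular, $\tilde F(t,\cdot):H\to L^2$ is globally Lipschitz. Thus the truncated equation

$$
u_t+A_\omega(t)u=\Pi\tilde F(t,u)\tag{4.5}
$$

generates a continuous global process in $H$. Lemma 2.1 applies to its solutions. Put

$$
\mathcal B=\{v\in\mathcal R:\ \|v\|_{H^1}\le M_1,\ \|v\|_*\le M_1\}.
$$

By Proposition 2.3, $\mathcal B$ attracts the solutions of (1.1), uniformly for bounded initial data.

**Lemma 4.3.** *For every $\Lambda$ there is $\eta\in(0,\delta)$ such that $\tilde F(t,u)=F(t,u)$ whenever $\operatorname{dist}_{H^1}(u,\mathcal B)\le\eta$ and $\|u\|_{C^{1,1/4}}\le\Lambda$.*

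*Proof.* On $\mathbb R^N$, or outside a ball, a function $\phi$ bounded in $C^{1/4}$ satisfies $\|\phi\|_{L^\infty}\le C\|\phi\|^{2\theta}$.

Apply this first to $(|u|+|\nabla u|-M_1\sigma_*)_+$. For small $\eta$ we get $|u|+|\nabla u|\le2M_1\sigma_*$ on $|x|\le L_1+1$. Also $\vartheta(n(u))=1$. By (4.2), no truncation is active on $|x|\le L_1$.

On $|x|>L_1$, apply it to $(|u|+|\nabla u|-\varepsilon\sigma/2)_+$, whose $L^2$ norm there is at most $2d(u)$. For small $\eta$,

$$
|u|+|\nabla u|\le\varepsilon\sigma/2+C_\Lambda d(u)^{2\theta}\le\varepsilon\max(\sigma,d(u)^\theta).
$$

So no truncation is active there either. ∎

For a curve $v$ on an interval $I$, let $\Sigma(v)=\sum_n\sup_{I\cap[n,n+1]}\ell(v)$. Let $\mathcal H$ be the set of measurable $h:I\to L^2$ with

$$
\sum_n\|h\|^\theta_{L^\infty(I\cap[n,n+1];L^2)}\le\delta^\theta .
$$

**Lemma 4.4.** *There is $C_1$ such that, for small $\delta$:*

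1. *if $v$ solves (4.5), or solves $v_t+A_\omega v=\Pi(F^0(t,v)+h)$ with $h\in\mathcal H$, then $\Sigma(v)\le C_1\delta^\theta$;*
2. *if $\Sigma(v)\le2C_1\delta^\theta$, then $\Xi(\cdot,v)\in\mathcal H$.*

*Proof.* If $v_0\in\mathcal R$, then $U(t,s)v_0+\int_s^tU(t,s')\Pi F^0(s',v(s'))\,ds'$ lies in $\mathcal R$, by concatenation. Hence (2.2) gives

$$
d(v(t))\le e^{-\lambda_0(t-s)}d(v(s))+C\int_s^t(t-s')^{-1/2}e^{-\gamma(t-s')}\|h(s')\|\,ds' .
$$

Take any $s$ with $d(v(s))<2\delta$. If $h\in\mathcal H$, split the integral into unit intervals and use the subadditivity of $a\mapsto a^\theta$. The part of $\Sigma(v)$ corresponding to $t\ge s$ is then at most $C\delta^\theta$. If $h=\Xi(\cdot,v)$, Lemma 4.2 gives $d(v(t))\le2e^{-\gamma(t-s)/2}d(v(s))$ for small $\delta$, with the same conclusion. Letting $s$ decrease through all such times proves (1).

In (2), the sum defining $\mathcal H$ is at most $(C\delta^\theta)^\theta\,\Sigma(v)$, which is at most $\delta^\theta$ for small $\delta$. ∎

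## 5. Existence of the inertial manifolds

Given an interval $I$ and a measurable curve $\tilde u:I\to H$, define

$$
\mathcal N(z)=1_I\,e^{\lambda t}\big[F^0(t,\tilde u+e^{-\lambda t}z)-F^0(t,\tilde u)\big].
$$

By Lemma 4.1, $\mathcal N:X\to Y$ is Lipschitz.

**Lemma 5.1.** *For $k\ge k_0$ and $\omega\ge\omega_0(k)$, the map $z\mapsto z-G_\omega\mathcal N(z)$ is a bijection of $X$ and of $Z$. Its inverse is Lipschitz in both spaces, uniformly in $I$, $\tilde u$ and $\omega$.*

*Proof.* For $a\in[0,1]$ let $\Psi_a(z)=z-aG_\omega\mathcal N(z)$. If $z=z_1-z_2$, Lemma 4.1 gives

$$
\Psi_a(z_1)-\Psi_a(z_2)=z+G_\omega(a\sigma\beta\cdot\nabla z)-aG_\omega\mathcal E,\qquad\|\mathcal E\|_Y\le\big((|B|+1)\varepsilon+C/k\big)\|z\|_X .
$$

By Proposition 3.5, Lemma 3.6 and (4.1), for large $k$ and $\omega$,

$$
\|z_1-z_2\|_X\le2C_*\|\Psi_a(z_1)-\Psi_a(z_2)\|_X .
$$

If $\Psi_a$ is onto, the contraction principle shows that $\Psi_{a'}$ is onto whenever $|a'-a|$ is less than a fixed number. Starting from $a=0$, we reach $a=1$. The assertions in $Z$ follow from Lemma 3.1. ∎

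Fix such a $k$. A solution $v$ of (4.5) on $(-\infty,t_0]$ is called *slow* if $1_{t\le t_0}e^{\lambda t}v\in Z$. Restrictions of slow solutions are slow, and so are their continuations over finite intervals.

**Proposition 5.2.** *Let $\delta$ be sufficiently small, depending on $k$, and let $\omega\ge\omega_0(k)$.*

1. *For each $t_0$ and $p\in PH$ there is exactly one slow solution $v_p$ with $Pv_p(t_0)=p$. For $t\le t_0$,*

$$
\|v_p(t)\|_{H^1}\le Ce^{\lambda(t_0-t)}(1+\|p\|),\qquad\|v_p(t)-v_{p'}(t)\|_{H^1}\le Ce^{\lambda(t_0-t)}\|p-p'\| .\tag{5.1}
$$

2. *For every solution $u$ of (4.5) on $[t_0,\infty)$ there is a full solution $v$ of (4.5), slow on $(-\infty,t_0]$, such that*

$$
\|u(t)-v(t)\|_{H^1}\le Ce^{-\lambda(t-t_0)}(1+\|u(t_0)\|_{H^1}),\qquad t\ge t_0 .
$$

*Proof.* Translate time so that $t_0=0$. Both parts use the same construction, with the following data.

- For (1), take $I=(-\infty,0]$, $\tilde u=0$, and $y=-\Gamma_\omega(\cdot,0)p+G_\omega(1_Ie^{\lambda t}g)$.
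- For (2), once (1) is proved, take $I=\mathbb R$. Let $\tilde u=v_{Pu(0)}$ for $t\le0$ and $\tilde u=u$ for $t>0$. The jump $q$ of $\tilde u$ at $0$ lies in $QH$. Take $y=-\Gamma_\omega(\cdot,0)q$.

In both cases $y\in Z$. By Lemma 4.4, $\Sigma(\tilde u)\le2C_1\delta^\theta$ and $\tilde h:=\Xi(\cdot,\tilde u)\in\mathcal H$. Let $\mathcal H'$ consist of those $h\in\mathcal H$ at finite distance from $\tilde h$ in the metric $\|1_Ie^{\lambda t}(h-h')\|_W$. It is complete, by Fatou's lemma.

For $h\in\mathcal H'$, Lemmas 3.1 and 5.1 give a unique $z_h\in Z$ with

$$
z_h-G_\omega\mathcal N(z_h)=y+G_\omega\big(1_Ie^{\lambda t}(h-\tilde h)\big).\tag{5.2}
$$

Put $v^h=\tilde u+e^{-\lambda t}z_h$ on $I$. In case (1) we have $Pv^h(0)=p$. In case (2) the jumps of $\tilde u$ and $z_h$ cancel. In both cases $v^h$ is continuous and solves $v_t+A_\omega v=\Pi(F^0(t,v)+h)$.

By Lemmas 4.2 and 4.4, the map $h\mapsto\Xi(\cdot,v^h)$ sends $\mathcal H'$ into itself. It satisfies

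$$
\big\|1_Ie^{\lambda t}\big(\Xi(\cdot,v^h)-\Xi(\cdot,v^{h'})\big)\big\|_W\le C\delta^\theta\|z_h-z_{h'}\|_Z\le C\delta^\theta\|1_Ie^{\lambda t}(h-h')\|_W .
$$

For small $\delta$ it is a contraction with constant $1/2$, and its fixed point yields a solution of (4.5). The same estimate shows that the corresponding $z$ is a Lipschitz function of $y$ in $Z$, with $\|z\|_Z\le C\|y\|_Z$. This proves existence and all the stated bounds.

It remains to prove uniqueness in (1). Let $v$ be slow with $Pv(0)=p$. By Lemma 4.4, $h=\Xi(\cdot,v)$ lies in $\mathcal H$, and hence in $\mathcal H'$. Put $z=e^{\lambda t}v$. On $t\le0$, the difference between $z$ and

$$
G_\omega\mathcal N(z)+y+G_\omega(1_Ie^{\lambda t}h)
$$

is an $L^2$-bounded solution of $w_t+(A_\omega-\lambda)w=0$ with $Pw(0)=0$. Thus $Pw=0$. Each nonzero Fourier mode with $|\xi|>k$ tends to infinity as $t\to-\infty$, so $Qw=0$ by Fatou's lemma. Extending $z$ to $t>0$ by the displayed expression, we obtain (5.2). Hence $v=v^h$, and $h$ is the fixed point. ∎

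Define $\Phi_\omega(t_0,p)=Qv_p(t_0)$. We can now return to the original equation.

**Theorem 5.3.** *Assume (H1)–(H3). There is $k_0$ such that, for each $k\ge k_0$, there are $\omega_0$ and $C$ with the following property. For $\omega\in[\omega_0,\infty]$ and $t\in\mathbb R$, the map $\Phi_\omega(t,\cdot):PH\to QH$ satisfies*

$$
\|\Phi_\omega(t,p)-\Phi_\omega(t,p')\|_{H^1}\le C\|p-p'\|,
$$

*and there are bounded open sets $\mathcal O_\omega(t)\subset PH$ such that the graphs*

$$
\mathcal M_\omega(t)=\{p+\Phi_\omega(t,p):p\in\mathcal O_\omega(t)\}
$$

*have the following properties.*

1. *From each point of $\mathcal M_\omega(t_0)$ there issues a solution of (1.1) with $u(t)\in\mathcal M_\omega(t)$ for all $t\ge t_0$. Its projection $p=Pu$ solves*

$$
\dot p=-A_\omega(t)p+P\Pi F\big(t,p+\Phi_\omega(t,p)\big),\tag{5.3}
$$

   *whose right-hand side is uniformly Lipschitz on $\mathcal O_\omega(t)$.*

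2. *Every full solution of (1.1) that is bounded in $H$ lies on $\mathcal M_\omega(t)$ for all $t$.*

3. *For every solution $u$ of (1.1) on $[t_0,\infty)$ there are $t_1\ge t_0$ and a solution $v(t)\in\mathcal M_\omega(t)$ of (1.1) such that*

$$
\|u(t)-v(t)\|_{H^1}\le e^{-(k^2+\bar a_0)(t-t_1)},\qquad t\ge t_1 .
$$

   *The delay $t_1-t_0$ is bounded in terms of $k$ and $\|u(t_0)\|_{H^1}$.*

*For $\omega=\infty$, all these objects are independent of $t$.*

*Proof.* The Lipschitz bound follows from (5.1). By uniqueness of slow solutions, the whole graph of $\Phi_\omega$ is invariant under (4.5).

By (5.1) and Lemma 2.1, the points of this graph with $H^1$ norm at most $M_1+1$ are bounded in $C^{1,1/4}$ by some $\Lambda\ge M_1$. Take the corresponding $\eta$ from Lemma 4.3. A solution of (4.5) on the graph then solves (1.1) for as long as it stays within distance $\eta$ of $\mathcal B$.

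Let $\mathcal O_\omega(t_0)$ be the set of $p$ for which the forward continuation of $v_p$ satisfies

$$
\sup_{t\ge t_0}\operatorname{dist}_{H^1}(v_p(t),\mathcal B)<\eta .
$$

Property (1) follows, since $F=\tilde F$ on $\mathcal M_\omega(t)$ and $A_\omega(t)$ is bounded on $PH$.

To prove openness, choose $T$ so that solutions of (1.1) with initial norm at most $M_1+1$ are within $\eta/2$ of $\mathcal B$ after time $T$. Let $p'$ be close to a point of $\mathcal O_\omega(t_0)$. By continuity, $v_{p'}$ is at distance less than $\eta$ from $\mathcal B$ on $[t_0,t_0+T]$. Afterwards the distance cannot reach $\eta$, because up to the first such time $v_{p'}$ solves (1.1), and so the distance is at most $\eta/2$. Thus $p'\in\mathcal O_\omega(t_0)$.

For (2), let $t_0\to-\infty$ in Proposition 2.3. The solution is at distance $0$ from $\mathcal B$, and it solves (4.5) by Lemma 4.3. It is slow because $\lambda>0$.

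For (3), Proposition 2.3 and Lemma 4.3 show that, after a uniform delay, $u$ stays within $\eta/4$ of $\mathcal B$ and solves (4.5). Take $v$ from Proposition 5.2(2). After a further fixed delay, ending at a time $t_1$, we have $\|u(t)-v(t)\|_{H^1}\le\frac\eta4e^{-\lambda(t-t_1)}$. Hence $v(t)\in\mathcal M_\omega(t)$ for $t\ge t_1$. ∎

An autonomous equation coincides with its average. Theorem 5.3 and (5.1) therefore give the following result.

**Corollary 5.4.** *Let $\nu,\alpha>0$ and $|g(x)|\le C\langle x\rangle^{-4}$. For every large $k$, the system (1.2) has a positively invariant Lipschitz graph over an open subset of $PH$. The graph contains the global attractor and tracks every finite-energy solution in $H^1$ at the rate $\nu k^2+\alpha$. Any two solutions on the attractor satisfy*

$$
\|u(t)-v(t)\|_{H^1}\le Ce^{(\nu k^2+\alpha)(t_0-t)}\,\|P(u(t_0)-v(t_0))\|,\qquad t\le t_0 .
$$

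The space $PH$ cannot in general be replaced by one of finite dimension.

**Proposition 5.5.** *In every dimension there is a scalar equation $u_t=\Delta u+h(u)+g(x)$, with $h$ smooth and $g\in C_c^\infty$, that satisfies (H1)–(H3) and has the following property. No bounded linear map of finite rank on $H^1$ is bi-Lipschitz on its attractor $\mathcal A$, and no finite-dimensional $C^1$ submanifold of $H^1$ contains $\mathcal A$.*

*Proof.* Let $h$ be odd, with $h(u)=-u$ on $[0,2]$, $h(u)=-u/10$ on $[3,\infty)$, and $-u\le h(u)\le-u/10$ in between. Let $0\le g\le1$ equal $1$ on the ball $B_R$ and vanish outside $B_{R+1}$. By [3] there is a compact global attractor in $H^1$, and it is connected.

The function $u_*=(1-\Delta)^{-1}g$ takes values in $[0,1]$, so it is an equilibrium. Consider the energy

$$
\int\Big(\tfrac12|\nabla u|^2-\int_0^uh-gu\Big)dx .
$$

Its value at $u_*$ is $-\frac12\int gu_*\ge-\frac12|B_{R+1}|$. A function equal to $10$ on $B_R$ and cut off in a unit layer has energy at most $-0.95|B_R|+O(R^{N-1})$. For large $R$, a global minimizer is therefore a second equilibrium.

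It follows that $u_*$ is not isolated in $\mathcal A$. Since $\mathcal A$ is bounded in $C^1$, it contains a point $u_*+w_0$ with $0<\|w_0\|_{L^\infty}\le1$. The solution through this point remains in the linear range of $h$. It equals $u_*+w(t)$, with $w(t)=e^{-t}e^{t\Delta}w_0$.

As $t\to\infty$, the Fourier transform of $w(t)/\|w(t)\|_{H^1}$ concentrates near the null set $|\xi|=\operatorname{dist}(0,\operatorname{supp}\hat w_0)$. These unit secants of $\mathcal A$ at $u_*$ therefore converge weakly to zero. Every map of finite rank sends them to a family tending to zero. They also have no strongly convergent subsequence, as they would on a finite-dimensional $C^1$ submanifold. ∎

## 6. Behaviour as $\omega\to+\infty$

We keep $k$ and $\delta$ fixed and indicate the dependence on $\omega$ by a subscript. The truncation does not involve $\omega$, so $\tilde F_\infty$ is the mean value of $\tilde F_\omega$.

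**Lemma 6.1.** *Let the functions $\psi_\omega$ be bounded in $L^\infty(\mathbb R,L^2)$ and supported in a fixed compact subset of $\mathbb R^{1+N}$. Suppose that $\int_I(\psi_\omega-\psi_\infty)\,dt\to0$ in $L^2$, uniformly over intervals $I$. Then $G_\omega\psi_\omega\to G_\infty\psi_\infty$ in $Z$.*

*Proof.* For the norm of $X$, Lemma 3.6 lets us replace $G_\omega$ by $G_\infty$. After an integration by parts, the time Fourier transform of $\psi_\omega-\psi_\infty$ tends to zero uniformly for $|\mu|\le\Lambda$. For $|\mu|\ge\Lambda\ge k^2$, the symbol $T$ is $O(\Lambda^{-1/2})$. Lemma 3.3 now gives convergence in $X$.

For the norm of $L^\infty(\mathbb R,H^1)$, the part $|t-s|\le\epsilon$ of the integral defining $G_\omega$ contributes $O(\epsilon^{1/2})$. On $|t-s|\ge\epsilon$, we have $\Gamma_\omega\to\Gamma_\infty$ uniformly as operators from $L^2$ to $H^1$, by (3.1) and the bound on $\Theta$. There $\partial_s\Gamma_\infty$ is bounded in the same norm. An integration by parts in $s$ completes the proof. ∎

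**Theorem 6.2.** *Under the hypotheses of Theorem 5.3, for every compact set $\mathcal K\subset PH$,*

$$
\lim_{\omega\to+\infty}\ \sup_{t\in\mathbb R}\ \sup_{p\in\mathcal K}\ \|\Phi_\omega(t,p)-\Phi_\infty(p)\|_{H^1}=0 .
$$

*Proof.* The maps are uniformly Lipschitz, so we may fix $p$. We take $t=0$; every convergence below is uniform under time translations of the coefficients.

Let $v$ be the slow solution of the averaged equation (4.5) with $Pv(0)=p$. Let $z\in Z$ be the corresponding solution of (5.2), and put $I=(-\infty,0]$. By Lemma 4.4, $h_\omega:=\Xi_\omega(\cdot,v)\in\mathcal H$. The function $z$ satisfies (5.2), with frequency $\omega$ and forcing $h_\omega$, up to the error

$$
e_\omega=(\Gamma_\omega-\Gamma_\infty)(\cdot,0)p-G_\omega\psi_\omega+G_\infty\psi_\infty,\qquad\psi_\omega=1_Ie^{\lambda t}\tilde F_\omega(t,v).
$$

We claim that $e_\omega\to0$ in $Z$. The first term equals $(E^{-1}-1)\Gamma_\infty(\cdot,0)p$, with $E$ as in Lemma 3.6, and so it tends to zero.

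Split $\psi_\omega$ according to $\tilde F=F^0+\Xi$. The first part is dominated pointwise by a fixed element of $Y$. For the second part, $\|\Xi_\omega\|\le\delta$ and $|\Xi_\omega|\le C(|v|+|\nabla v|)$, and $v$ is continuous in $H^1$. Outside a large compact subset of $\mathbb R^{1+N}$, the two parts are therefore uniformly small in $Y$ and in $W$ respectively.

On that compact set, the hypothesis of Lemma 6.1 holds. For constant $v$ it follows from the uniform existence of mean values and dominated convergence in $x$. The general case follows by approximating $v$ with step functions. This proves the claim.

Lemma 5.1 now gives $\|z_{h_\omega}-z\|_Z\to0$. By Lemmas 4.2 and 4.4, the contraction of Proposition 5.2 moves $h_\omega$ by a distance tending to zero. Its fixed point $h_\omega^*$ is at most twice that distance from $h_\omega$. Hence $z_{h_\omega^*}\to z$ in $Z$. Evaluating at $t=0$ from the left and applying $Q$ gives the assertion. ∎

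In particular, the mean value of the vector field in (5.3), extended to all of $PH$ through $\tilde F$, converges to the reduced vector field of the averaged equation. Here the mean may be taken over any fixed time interval.

## References

1. S. Agmon, *Spectral properties of Schrödinger operators and scattering theory*, Ann. Scuola Norm. Sup. Pisa (4) **2** (1975).
2. M. Anikushin, *Frequency theorem for parabolic equations and its relation to inertial manifolds theory*, arXiv:2011.12031.
3. F. Antoci and M. Prizzi, *Attractors and global averaging of non-autonomous reaction-diffusion equations in $\mathbb R^N$*, Topol. Methods Nonlinear Anal. **20** (2002).
4. A. Eden, V. Kalantarov and S. Zelik, *Counterexamples to regularity of Mañé projections in the theory of attractors*, Russian Math. Surveys **68** (2013).
5. M. B. Erdoğan, M. Goldberg and W. Schlag, *Strichartz and smoothing estimates for Schrödinger operators with almost critical magnetic potentials in three and higher dimensions*, arXiv:0705.0546.
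6. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
7. C. Foias, G. R. Sell and R. Temam, *Inertial manifolds for nonlinear evolutionary equations*, J. Differential Equations **73** (1988).
8. Th. Gallay and C. E. Wayne, *Invariant manifolds and the long-time asymptotics of the Navier–Stokes and vorticity equations on $\mathbb R^2$*, Arch. Ration. Mech. Anal. **163** (2002).
9. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. **162** (1966).
10. J. K. Hale and S. M. Verduyn Lunel, *Averaging in infinite dimensions*, J. Integral Equations Appl. **2** (1990).
11. A. A. Ilyin, *Global averaging of dissipative dynamical systems*, Rend. Accad. Naz. Sci. XL Mem. Mat. Appl. **22** (1998).
12. A. Ilyin, K. Patni and S. Zelik, *Upper bounds for the attractor dimension of damped Navier–Stokes equations in $\mathbb R^2$*, arXiv:1503.03415.
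13. B. Ingimarson, I. Kukavica and Q. Xu, *Inertial manifolds for higher-order equations on the circle and the Navier–Stokes equations on the sphere*, arXiv:2612.41580.
14. C. Kuehn and J.-E. Sulzbach, *Renormalized invariant manifolds*, arXiv:2609.37005.
15. I. Kukavica, *Log-log convexity and backward uniqueness*, Proc. Amer. Math. Soc. **135** (2007).
16. I. Kukavica and Q. Xu, *Quantitative parabolic decay with bounded drift*, arXiv:2610.02685.
17. J. Mallet-Paret and G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. **1** (1988).
18. J. Mallet-Paret, G. R. Sell and Z. Shao, *Obstructions to the existence of normally hyperbolic inertial manifolds*, Indiana Univ. Math. J. **42** (1993).
19. M. Miklavčič, *A sharp condition for existence of an inertial manifold*, J. Dynam. Differential Equations **3** (1991).
20. E. Pinto de Moura and J. C. Robinson, *Log-Lipschitz continuity of the vector field on the attractor of certain parabolic equations*, arXiv:1008.4949.
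21. I. N. Vekua, *Generalized Analytic Functions*, Pergamon Press, 1962.
22. C. E. Wayne, *Invariant manifolds for parabolic partial differential equations on unbounded domains*, Arch. Ration. Mech. Anal. **138** (1997).
23. S. Zelik, *Inertial manifolds and finite-dimensional reduction for dissipative PDEs*, arXiv:1303.4457.
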